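\documentclass[12pt,leqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\bto}{\rightsquigarrow}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bdry}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{definition}
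\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Rockafellar's sum theorem holds for\\
invariant maximally monotone operators\\
when the isotypic components are reflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rockafellar's sum theorem is now known to fail in nonreflexive spaces such as
$c_0$, $\ell^1$, $L^1(\TT)$ and $C(\TT)$. We show that symmetry restores it.

Let a compact group act on a Banach space with reflexive isotypic components,
and let $A$ be any invariant maximally monotone operator. We prove that $A+B$
is maximally monotone, and of type (FPV), for every maximally monotone $B$,
invariant or not, with $\dom A\cap\inte\dom B\neq\varnothing$. The trivial
group gives Rockafellar's theorem, and the circle group gives all
translation-invariant maximally monotone operators on $L^1(\TT)$ and $C(\TT)$.
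The operator $A$ need not be linear or of type (D), and no further condition is
placed on its domain. If $B$ is invariant too, a condition of Attouch--Br\'ezis
type suffices. If moreover the isotypic components are finite-dimensional, a
condition on the fixed vectors alone makes a limiting sum maximally monotone.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$, pairing $\scal{\cdot}{\cdot}$
and open unit ball $U_X$. We give $Z=X\times X^*$ the norm
$\|(x,x^*)\|=(\|x\|^2+\|x^*\|^2)^{1/2}$ and write $P_X$ for its projection onto
$X$. For $z=(x,x^*)$ and $w=(y,y^*)$ in $Z$, put
\[
q(z)=\scal{x}{x^*},\qquad [z,w]=\scal{x}{y^*}+\scal{y}{x^*},
\]
so that $q(z+w)=q(z)+[z,w]+q(w)$. An operator $A\colon X\To X^*$ has graph
$\gra A\subseteq Z$ and domain $\dom A=P_X(\gra A)$. A point $z$ is
\emph{monotonically related to} $M\subseteq Z$ if $q(z-m)\geq0$ for all
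$m\in M$. The operator $A$ is \emph{monotone} if each point of $\gra A$ is
monotonically related to $\gra A$, and \emph{maximally monotone} if in addition
no other point is. A maximally monotone $A$ is \emph{of type (FPV)} if, for each
open convex $U$ meeting $\dom A$, every point of $U\times X^*$ that is
monotonically related to $\gra A\cap(U\times X^*)$ lies in $\gra A$. The symbols
$\inte C$, $\bd C$, $\overline C$ and $N_C$ denote the interior, boundary, norm
closure and normal cone operator of $C$. For a finite-dimensional convex set
$C$, its relative interior is $\ri C$.

Rockafellar \cite[Theorem~1]{Rock70} proved that if $X$ is reflexive, $A$ and
$B$ are maximally monotone, and
\begin{equation}\label{CQ}
\dom A\cap\inte\dom B\neq\varnothing,
\end{equation}
then $A+B$ is maximally monotone. Whether reflexivity could be omitted was
asked for more than fifty years. Yao \cite{Yao} showed that it can when $A$ is a
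linear relation and $B$ is a subdifferential, and Borwein and Yao \cite{BY1}
then allowed any $B$. Other positive results require both operators to be of
Gossez's type (D) \cite{VZ1,SiQ}, or both domains to have relative interior
points \cite{Bor,VZ2}, or $A$ to be of type (FPV) with a star-shaped domain
\cite{BY2}. In 2026, Yang \cite{Yang} answered the general question in the
negative. His counterexamples exist in every space containing $c_0$ or
$\ell^1$, and $B$ can be taken linear of rank one. In Bo\c t's simplified
version \cite{Bot}, the set $\overline{\dom A}$ is not convex and $A$ is not of
type (FPV).

It is therefore natural to ask which nonlinear operators on the classical
nonreflexive spaces still obey the sum theorem. We show that enough symmetry
suffices. Let $G$ be a compact group with a strongly continuous linear action on
$X$. After an equivalent renorming, $G$ acts by isometries. It acts on $X^*$ by
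$gx^*=x^*\circ g^{-1}$ and on $Z$ by $g(x,x^*)=(gx,gx^*)$, and this action
preserves $q$. We call $A$ \emph{invariant} if $\gra A$ is $G$-invariant. For an
irreducible real representation $\pi$ of $G$, the \emph{isotypic component}
$X_\pi$ is the sum of all invariant subspaces of $X$ equivalent to $\pi$. The
trivial representation gives the space $X^G$ of fixed vectors. Our standing
assumption is that
\begin{equation}\tag{R}\label{R}
\text{every isotypic component of $X$ is reflexive.}
\end{equation}
For the trivial group, \eqref{R} says that $X$ is reflexive. For translations on
$L^1(\TT)$ or $C(\TT)$, where $\TT=\RR/\mathbb Z$, and for sign changes on $c_0$
or $\ell^1$, the components have dimension at most two.

Let $A$ and $B$ be maximally monotone, with $A$ invariant. We prove three sum
theorems.
\begin{itemize}
\item Under \eqref{CQ}, $A+B$ is maximally monotone and of type (FPV). Here $B$
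need not be invariant (Theorem~\ref{t:main} and Corollary~\ref{c:FPV}).
\item If $B$ is invariant, \eqref{CQ} can be relaxed to a condition of
Attouch--Br\'ezis type (Theorem~\ref{t:AB}).
\item If also the isotypic components are finite-dimensional, a limiting sum of
$A$ and $B$ is maximally monotone under a condition that involves only $X^G$.
This condition is automatic when $X^G=\{0\}$ (Theorem~\ref{t:lim}).
\end{itemize}

Invariant operators can fail to be of type (D), so the existing nonreflexive
theory does not apply to them (Example~\ref{ex:saw}). Our substitute,
Proposition~\ref{p:key}, is an approximate Minty theorem at the points
$(x,x^*)$ for which $g\mapsto gx^*$ is norm continuous. Its proof alternates
Fenchel duality with averaging over $G$. The dual iterates need not converge in
norm, but averaging does not increase their norms, and boundedness turns out to
be enough.

Section~\ref{s:aux} contains the facts we quote and the theory of invariant
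operators. The sum theorems are proved in Section~\ref{s:main}, which ends with
examples and a comparison with earlier work.

\section{Auxiliary Results}\label{s:aux}

A function on $Z$ is called \emph{closed} if it is lower semicontinuous for the
weak$\times$weak$^*$ topology, which is the weak topology of the pairing
$[\cdot,\cdot]$. The conjugate for this pairing is
$h^@(z)=\sup_{w\in Z}([w,z]-h(w))$. For a net $z_i=(x_i,x_i^*)$ we write
$z_i\bto z=(x,x^*)$ if $x_i\to x$ in norm, $x_i^*\to x^*$ weak$^*$, and $(x_i^*)$
is eventually bounded. In that case $q(z_i-w)\to q(z-w)$ for all $w\in Z$. In
particular, maximally monotone graphs are closed under $\bto$. For $\lambda>0$,
put
\[
j_\lambda(x,x^*)=\tfrac\lambda2\|x\|^2+\tfrac1{2\lambda}\|x^*\|^2,
\qquad r_\lambda=j_\lambda+q\geq0.
\]
The \emph{Fitzpatrick function} of an operator $A$ with nonempty graph is the
closed convex function
\[
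F_A(z)=\sup_{m\in\gra A}\big([z,m]-q(m)\big)=q(z)-\inf_{m\in\gra A}q(z-m).
\]

\begin{fact}[Fitzpatrick]\label{f:Fitz}
\emph{(See \cite{Fitz}.)} If $A$ is maximally monotone, then
$F_A^@\geq F_A\geq q$, and each of $F_A$ and $F_A^@$ equals $q$ exactly on
$\gra A$.
\end{fact}

\begin{fact}[Rockafellar]\label{f:Rock}
\emph{(See \cite[Theorem~1]{Rock69}.)} If $B$ is maximally monotone and
$\inte\dom B\neq\varnothing$, then $\overline{\dom B}$ is convex,
$\inte\overline{\dom B}=\inte\dom B$, and $B$ is locally bounded at each point
of this open set.
\end{fact}

For maximally monotone $A$ and $B$, consider the condition
\begin{equation}\label{AB}
\bigcup_{\lambda>0}\lambda\big(P_X(\dom F_A)-P_X(\dom F_B)\big)
\ \text{ is a closed subspace of $X$,}
\end{equation}
which follows from \eqref{CQ}, and the convex function
\begin{equation}\label{k}
k(x,x^*)=\inf\menge{F_A(x,a^*)+F_B(x,b^*)}{a^*+b^*=x^*}\ \geq\ \scal{x}{x^*}.
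\end{equation}

\begin{fact}[Voisei]\label{f:Voi}
\emph{(See \cite{Voi} or \cite[Theorem~24.1(b)]{Si}.)} If \eqref{AB} holds and
$F_{A+B}\geq q$, then $A+B$ is maximally monotone.
\end{fact}

\begin{fact}[Simons and Z\u alinescu]\label{f:SZ}
\emph{(See \cite[Theorem~4.2]{SZ}.)} If \eqref{AB} holds, then for all
$(x,x^*)\in Z$,
\[
k^@(x,x^*)=\min\menge{F_A^@(x,a^*)+F_B^@(x,b^*)}{a^*+b^*=x^*}.
\]
\end{fact}

\begin{fact}[Borwein]\label{f:Bor}
\emph{(See \cite{Bor} or \cite[Corollary~4]{VZ2}.)} Two maximally monotone
operators whose domains have a common interior point have a maximally monotone
sum.
\end{fact}

\begin{fact}[Simons and Verona--Verona]\label{f:FPV}
\emph{(See \cite[Theorem~44.1]{Si}.)} A maximally monotone operator $S$ is of
type (FPV) if $S+N_K$ is maximally monotone whenever $K$ is closed and convex
and $\dom S\cap\inte K\neq\varnothing$.
\end{fact}

We now use the group. Let $dg$ be its Haar probability measure, and put
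\[
W=\menge{x^*\in X^*}{g\mapsto gx^*\text{ is norm continuous}}.
\]
For $X=L^1(\TT)$, this is the subspace $C(\TT)$ of $L^\infty(\TT)$.

\begin{lemma}\label{l:avg}
There is a net $(P_\alpha)$ of linear contractions on $X$ with the following
properties, where $T_\alpha(x,x^*)=(P_\alpha x,P_\alpha^*x^*)$.
\begin{enumerate}
\item[\rm(i)] The range of $P_\alpha$ lies in a finite sum $E_\alpha$ of
isotypic components, and $P_\alpha$ is weakly compact.
\item[\rm(ii)] For $z\in Z$ we have $T_\alpha z\in X\times W$ and
$T_\alpha z\bto z$. If $z\in X\times W$, then $\|T_\alpha z-z\|\to0$.
\item[\rm(iii)] $h\circ T_\alpha\leq h$ for every invariant proper closed convex
$h\colon Z\to\RX$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, the continuous real functions on $G$ whose translates
span a finite-dimensional space form a dense subalgebra of $C(G)$ that is stable
under inversion (see \cite[Chapters~3 and~4]{HM} for this and for isotypic
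components). Let $\alpha=(V,\delta)$, where $V$ is a symmetric neighborhood of
the identity and $\delta>0$. Approximate a nonzero continuous function supported
in $V$ by an element $p$ of this algebra, and normalize $p(g)^2+p(g^{-1})^2$.
This gives an element $\theta_\alpha\geq0$ of the algebra with
\[
\theta_\alpha(g^{-1})=\theta_\alpha(g),\qquad\int_G\theta_\alpha\,dg=1,\qquad
\int_{G\smallsetminus V}\theta_\alpha\,dg<\delta.
\]
Put $P_\alpha x=\int_G\theta_\alpha(g)\,gx\,dg$. Then $\|P_\alpha\|\leq1$, and
$P_\alpha x\to x$ as $V$ shrinks and $\delta\to0$.

(i): Let $L$ be the span of the left translates of $\theta_\alpha$. For each $x$,
the map $f\mapsto\int_G f(g)\,gx\,dg$ from $L$ to $X$ is equivariant. So
$P_\alpha x$ lies in the sum $E_\alpha$ of the components $X_\pi$ for which $\pi$
occurs in $L$. The components are the ranges of mutually annihilating bounded
projections. Hence $E_\alpha$ is closed, and it is reflexive by \eqref{R}.

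(ii): Since $\theta_\alpha$ is symmetric, $P_\alpha^*x^*$ is the weak$^*$ integral
$\int_G\theta_\alpha(g)\,gx^*\,dg$. It lies in $W$ because $\theta_\alpha$ is
uniformly continuous. It tends to $x^*$ weak$^*$, and in norm if $x^*\in W$.

(iii): If $[\cdot,w]-c$ is a minorant of $h$, then
\[
[T_\alpha z,w]-c=\int_G\theta_\alpha(g)\big([gz,w]-c\big)\,dg\leq h(z),
\]
because $h(gz)=h(z)$. Take the supremum over all such minorants.
\end{proof}

Let $\HH$ be the set of invariant proper closed convex functions
$h\colon Z\to\RX$ such that $h\geq q$ and $h^@\geq q$ on $Z$. No condition is
imposed on the bidual. For $h\in\HH$, write
\[
\gamma=h-q,\qquad M_h=\menge{z\in Z}{\gamma(z)=0}.
\]
The set $M_h$ is invariant and closed under $\bto$. For $t\in\left]0,1\right[$,
the convexity of $h$ gives
\begin{equation}\label{conv}
0\leq\gamma\big(tw+(1-t)z\big)\leq t\gamma(w)+(1-t)\gamma(z)+t(1-t)\,q(w-z).
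\end{equation}
With $t=\frac12$ we obtain
\begin{equation}\label{mid}
q(w-z)\geq-2\gamma(w)-2\gamma(z),
\end{equation}
so $M_h$ is monotone.

\begin{lemma}\label{l:step}
Let $h\in\HH$, $z\in X\times W$ and $\lambda>0$. Then
\[
\inf_{w\in Z}\big(\gamma(w)+r_\lambda(w-z)\big)=0.
\]
\end{lemma}

\begin{proof}
Identify the norm dual $Z^*$ with $X^{**}\times X^*$ through
$[(y,y^*),v]=\scal{y}{v^*}+\scal{v^{**}}{y^*}$, where $v=(v^{**},v^*)$. Fenchel
conjugates on $Z^*$ are marked by a star. Since $P_\alpha$ is weakly compact,
$T_\alpha v:=(P_\alpha^{**}v^{**},P_\alpha^*v^*)$ lies in $Z$. By
Lemma~\ref{l:avg}(iii), for all $w\in Z$ and $v\in Z^*$,
\[
[w,T_\alpha v]-h(w)\leq[T_\alpha w,v]-h(T_\alpha w)\leq h^*(v).
\]
Hence $h^*(v)\geq h^@(T_\alpha v)\geq q(T_\alpha v)$. Replacing $v$ by $z+v$
yields
\[
h^*(z+v)\geq q(T_\alpha z)+[T_\alpha^2z,v]-\|v^{**}\|\,\|v^*\|.
\]
As $z\in X\times W$, we have $T_\alpha^2z\to z$ in norm. Therefore
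\begin{equation}\label{dual}
h^*(z+v)-[z,v]-q(z)\geq-\|v^{**}\|\,\|v^*\|\geq-j_\lambda^*(-v),
\quad\forall v\in Z^*.
\end{equation}
The left side of \eqref{dual} is $H^*(v)$, where $H(u)=h(z+u)-[u,z]-q(z)$. Since
$j_\lambda$ is continuous, Fenchel's duality theorem gives
\[
\inf_{u\in Z}\big(H(u)+j_\lambda(u)\big)
=\sup_{v\in Z^*}\big(-H^*(v)-j_\lambda^*(-v)\big)\leq0.
\]
Finally, $H(u)+j_\lambda(u)=\gamma(z+u)+r_\lambda(u)\geq0$.
\end{proof}

For the trivial group, part (iii) of the next result is the theorem of Burachik
and Svaiter \cite{BS}. The iteration in part (i) adapts that of Marques Alves and
Svaiter \cite{MS}, who assume that $h^*$ majorizes the pairing on the whole
bidual. The infimum in (i) is the one that defines Simons' quasidensity
\cite{SiQ}, here restricted to $X\times W$.

\begin{proposition}\label{p:key}
Let $h\in\HH$. Then the following hold.
\begin{enumerate}
\item[\rm(i)] $\inf_{m\in M_h}r_\lambda(m-z)=0$ for all $z\in X\times W$ and
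$\lambda>0$.
\item[\rm(ii)] If $z\in Z$ is monotonically related to $M_h$, then
$\dist(T_\alpha z,M_h)\to0$.
\item[\rm(iii)] $M_h$ is the graph of a maximally monotone operator.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Write $z=(x,x^*)$ and fix $p\in\dom h$. Suppose that
$\gamma(w)+r_\lambda(w-z)<1$. Then $q(w-p)\geq-2-2\gamma(p)$ by \eqref{mid}, and so
\[
j_\lambda(w-z)<1-q(w-z)\leq3+2\gamma(p)-[w-z,p-z]+q(p-z).
\]
Thus there is a number $R$ such that $\|w-z\|\leq R$ for all such $w$.

Let $\delta\in\left]0,1\right[$ and $\delta_n=2^{-n}\delta$. By
Lemma~\ref{l:step}, there is $w_0$ with $\gamma(w_0)+r_\lambda(w_0-z)<\delta^2$.
Suppose that $w_n=(y_n,y_n^*)$ has been chosen with $\gamma(w_n)<\delta_n^2$. By
Lemma~\ref{l:avg},
\[
\gamma(T_\alpha w_n)\leq h(w_n)-q(T_\alpha w_n)\to\gamma(w_n)
\]
and
\[
\|P_\alpha^*y_n^*-x^*\|\leq\|y_n^*-x^*\|+\|P_\alpha^*x^*-x^*\|\to\|y_n^*-x^*\|.
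\]
So for large $\alpha$, the point $w'=(y',y'^*)=T_\alpha w_n\in X\times W$
satisfies
\begin{gather*}
\gamma(w')<\delta_n^2,\qquad\|y'-y_n\|<\delta_n,\\
\|y'^*-x^*\|<\|y_n^*-x^*\|+\delta_n,\qquad q(w'-z)<q(w_n-z)+\delta_n.
\end{gather*}
Apply Lemma~\ref{l:step} at $w'$ to get $w_{n+1}$ with
$\gamma(w_{n+1})+r_1(w_{n+1}-w')<\delta_{n+1}^2$. By \eqref{mid},
\[
\tfrac12\|w_{n+1}-w'\|^2\leq r_1(w_{n+1}-w')+2\gamma(w_{n+1})+2\gamma(w')
\leq2\delta_{n+1}^2+2\delta_n^2.
\]
Hence $\|w_{n+1}-w'\|<3\delta_n$, and therefore
\begin{equation}\label{iter}
\|y_{n+1}-y_n\|\leq4\delta_n,\qquad
\|y_{n+1}^*-x^*\|\leq\|y_n^*-x^*\|+4\delta_n.
\end{equation}
In particular, all the points $w_n-z$ and $w'-z$ are bounded in terms of $R$
alone. So there is a constant $c$, depending only on $R$, such that
\begin{equation}\label{iterq}
q(w_{n+1}-z)\leq q(w_n-z)+c\,\delta_n.
\end{equation}

By \eqref{iter} and the Banach--Alaoglu theorem, some subnet of $(w_n)$ converges
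in the sense of $\bto$ to a point $m=(a,a^*)$. Since $h$ is closed and
$\gamma(w_n)\to0$, we have $m\in M_h$. By \eqref{iter} and \eqref{iterq},
\begin{gather*}
\|a-x\|\leq\|y_0-x\|+8\delta,\qquad\|a^*-x^*\|\leq\|y_0^*-x^*\|+8\delta,\\
q(m-z)\leq q(w_0-z)+2c\delta.
\end{gather*}
Thus $r_\lambda(m-z)\leq\delta^2+c'\delta$, where $c'$ depends only on $R$ and
$\lambda$. Let $\delta\to0$.

(ii): By (i), $M_h\neq\varnothing$. Its Fitzpatrick function $F$ is invariant,
closed and convex, and $F(z)\leq q(z)$. By Lemma~\ref{l:avg}(iii), every
$m\in M_h$ satisfies
\[
q(m-T_\alpha z)\geq q(T_\alpha z)-F(T_\alpha z)\geq q(T_\alpha z)-q(z).
\]
Hence $\frac12\|m-T_\alpha z\|^2\leq r_1(m-T_\alpha z)+q(z)-q(T_\alpha z)$. Applying
(i) at $T_\alpha z$, we get
\[
\tfrac12\dist(T_\alpha z,M_h)^2\leq q(z)-q(T_\alpha z)\to0.
\]

(iii): Let $z$ be monotonically related to $M_h$. By (ii), there are
$m_\alpha\in M_h$ with $\|m_\alpha-T_\alpha z\|\to0$. Then $m_\alpha\bto z$, so
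$z\in M_h$.
\end{proof}

The domain of an invariant operator need not be convex. Parts (ii) and (iii) of
the next lemma take the place of the line segments used in \cite{Yao,BY1,BY2}.

\begin{lemma}\label{l:dom}
Let $A$ be invariant and maximally monotone, and put $D=\overline{\dom A}$.
\begin{enumerate}
\item[\rm(i)] $D=\overline{P_X(\dom F_A)}$, and so $D$ is convex. For each
$y\in X$ there is a sequence $(a_n,a_n^*)$ in $\gra A$ with
$\|a_n-y\|\to\dist(y,D)$ and $\liminf\scal{y-a_n}{a_n^*}\geq0$. If $y\notin D$,
then in fact $\scal{y-a_n}{a_n^*}\to+\infty$.
\item[\rm(ii)] Let $a,x_0\in\dom A$ and $\rho>0$. There is a constant $L$ such
that for each $t\in\left]0,1\right[$ some $(b,b^*)\in\gra A$ satisfies
\[
\|b-ta-(1-t)x_0\|\leq(1-t)\rho\quad\text{and}\quad\|b^*\|\leq L.
\]
\item[\rm(iii)] Let $O\subseteq X$ be open, let $a_0\in\dom A\cap O$ and
$a_0'\in\dom A\smallsetminus O$, and let $\|a_0-a_0'\|<d$. Then there is
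$a\in\dom A\cap\bd O$ with $\|a-a_0\|\leq4d$.
\end{enumerate}
These three statements also hold for every operator whose graph is a translate
of $\gra A$.
\end{lemma}

\begin{proof}
By Fact~\ref{f:Fitz}, $h=F_A$ belongs to $\HH$ and $M_h=\gra A$. For this $h$,
\begin{equation}\label{gap}
q(m-c)\geq-\gamma(c),\quad\forall m\in\gra A,\ \forall c\in Z.
\end{equation}

(i): Proposition~\ref{p:key}(i), with $z=(y,0)$ and $\lambda=n$, gives
$(a_n,a_n^*)\in\gra A$ such that
\begin{equation}\label{res}
\tfrac n2\|a_n-y\|^2+\tfrac1{2n}\|a_n^*\|^2\leq\tfrac1n+\scal{y-a_n}{a_n^*}.
\end{equation}
Let $(u,u^*)\in\dom F_A$. By \eqref{gap},
\[
\scal{y-a_n}{a_n^*}\leq\|y-u\|\,\|a_n^*\|+\gamma(u,u^*)+\|a_n-u\|\,\|u^*\|.
\]
The first term on the right is at most $\frac n2\|y-u\|^2+\frac1{2n}\|a_n^*\|^2$.
So \eqref{res} yields
\[
\|a_n-y\|^2\leq\|y-u\|^2+\tfrac cn(1+\|a_n-y\|),
\]
with $c$ independent of $n$. Therefore
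\[
\limsup\|a_n-y\|\leq\dist\big(y,P_X(\dom F_A)\big)\leq\dist(y,D)
\leq\liminf\|a_n-y\|.
\]
Together with \eqref{res}, this proves (i).

For (ii) and (iii) we need the following estimate. Let $c=(u,u^*)\in X\times W$
with $\gamma(c)<\varepsilon$, and let $\sigma,\eta>0$. Then there is
$p=(b,b^*)\in\gra A$ with
\begin{equation}\label{BR}
\|b-u\|<\sigma,\qquad\|b^*-u^*\|<2\varepsilon/\sigma,\qquad q(p-c)<\eta.
\end{equation}
Indeed, put $\lambda=2\varepsilon/\sigma^2$ and use Proposition~\ref{p:key}(i) to
find $p\in\gra A$ with $r_\lambda(p-c)<\min\{\eta,\varepsilon-\gamma(c)\}$. Then
$j_\lambda(p-c)<\varepsilon$ by \eqref{gap}, and \eqref{BR} follows.

(ii): Take $m=(a,a^*)$ and $m_0=(x_0,x_0^*)$ in $\gra A$. Put $\mu=q(m-m_0)+1$,
$z=tm+(1-t)m_0$ and $\sigma=(1-t)\rho/2$. By \eqref{conv}, $\gamma(z)<(1-t)\mu$.
For large $\alpha$, the point $c=T_\alpha z$ satisfies $\gamma(c)<(1-t)\mu$ and
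$\|P_Xc-P_Xz\|<\sigma$. Now \eqref{BR} gives the claim with
$L=\max\{\|a^*\|,\|x_0^*\|\}+4\mu/\rho$.

(iii): Suppose that there is no such point $a$. Then $a_0'\notin\overline O$.
Take $m_0=(a_0,a_0^*)$ and $m_0'=(a_0',a_0'^*)$ in $\gra A$, and numbers
$\varepsilon_0>q(m_0-m_0')$ and $R_0>\max\{\|a_0^*\|,\|a_0'^*\|\}$. Put
\[
d_n=(\tfrac34)^nd,\qquad\varepsilon_n=2^{-n}\varepsilon_0,\qquad
R_{n+1}=R_n+2\varepsilon_n/d_n.
\]
Then $\sum d_n=4d$, and $(R_n)$ is bounded. We construct $m_n=(a_n,a_n^*)$ and
$m_n'=(a_n',a_n'^*)$ in $\gra A$ such that $\|a_{n+1}-a_n\|\leq d_n$ and
\begin{equation}\label{ind}
\begin{gathered}
a_n\in O,\qquad a_n'\notin\overline O,\qquad\|a_n-a_n'\|<d_n,\\
q(m_n-m_n')<\varepsilon_n,\qquad\max\{\|a_n^*\|,\|a_n'^*\|\}<R_n.
\end{gathered}
\end{equation}

Assume that $m_n$ and $m_n'$ have been found. By Proposition~\ref{p:key}(ii),
there are $w_\alpha,w_\alpha'\in\gra A$ with
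\[
\|w_\alpha-T_\alpha m_n\|+\|w_\alpha'-T_\alpha m_n'\|\to0.
\]
Put $c_\alpha=\frac12T_\alpha(m_n+m_n')$. By \eqref{conv} and Lemma~\ref{l:avg},
$\limsup\gamma(c_\alpha)\leq\frac14q(m_n-m_n')<\varepsilon_n/4$. Fix $\eta>0$ with
$2\eta+\frac12q(m_n-m_n')<\varepsilon_{n+1}$. For large $\alpha$, apply \eqref{BR}
at $c_\alpha$ with $\varepsilon=\varepsilon_n/4$ and $\sigma=d_n/4$. We obtain a
bounded net $p_\alpha=(b_\alpha,b_\alpha^*)$ in $\gra A$. The identity
\[
q(p_\alpha-T_\alpha m_n)+q(p_\alpha-T_\alpha m_n')
=2q(p_\alpha-c_\alpha)+\tfrac12q\big(T_\alpha(m_n-m_n')\big)
\]
shows that
\[
\limsup\big(q(p_\alpha-w_\alpha)+q(p_\alpha-w_\alpha')\big)<\varepsilon_{n+1}.
\]
Both summands are nonnegative because $A$ is monotone. Thus, for large $\alpha$:
\begin{itemize}
\item $q(p_\alpha-w_\alpha)<\varepsilon_{n+1}$ and
$q(p_\alpha-w_\alpha')<\varepsilon_{n+1}$;
\item the second coordinates of $p_\alpha$, $w_\alpha$, $w_\alpha'$ have norm less
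than $R_{n+1}$;
\item $P_Xw_\alpha\in O$ and $P_Xw_\alpha'\notin\overline O$, and both points are at
distance less than $\frac14d_n+\frac12d_n=d_{n+1}$ from $b_\alpha$;
\item $b_\alpha$ and $P_Xw_\alpha$ are within $d_n$ of $a_n$.
\end{itemize}
Fix such an $\alpha$. Since $\|b_\alpha-a_0\|\leq4d$, our supposition gives
$b_\alpha\notin\bd O$. Let $(m_{n+1},m_{n+1}')$ be $(p_\alpha,w_\alpha')$ if
$b_\alpha\in O$, and $(w_\alpha,p_\alpha)$ otherwise. This completes the
construction.

By \eqref{ind}, the sequences $(a_n)$ and $(a_n')$ have a common limit
$a\in\bd O$, and $\|a-a_0\|\leq4d$. Since $(a_n^*)$ is bounded, $a\in\dom A$. This
is a contradiction.

The last assertion is clear, except for the effect in (i) of subtracting a fixed
$x_0^*$ from $a_n^*$. That is harmless, because $\scal{y-a_n}{x_0^*}$ is bounded,
and tends to $0$ when $y\in D$.
\end{proof}

\section{Main Results}\label{s:main}

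\begin{theorem}\label{t:main}
Let the compact group $G$ act on $X$ with reflexive isotypic components. Let
$A,B\colon X\To X^*$ be maximally monotone, with $A$ invariant and
$\dom A\cap\inte\dom B\neq\varnothing$. Then $A+B$ is maximally monotone.
\end{theorem}

\begin{proof}
Invariance enters only through Lemma~\ref{l:dom}. We may therefore translate the
graphs so that $(0,0)\in\gra A\cap\gra B$ and $0\in\inte\dom B$. The sets
$C=\overline{\dom B}$ and $D=\overline{\dom A}$ are convex, and
$\inte C=\inte\dom B$. By Fact~\ref{f:Rock}, there are $\rho,M>0$ such that
$2\rho U_X\subseteq\dom B$ and all values of $B$ on $2\rho U_X$ have norm at most
$M$. Monotonicity against the points of norm at most $\rho$ gives
\begin{equation}\label{Best}
\scal{a}{b^*}\geq\rho\|b^*\|-M(\|a\|+\rho),\quad\forall(a,b^*)\in\gra B.
\end{equation}
Let $(x,x^*)\in\dom F_{A+B}$. By Fact~\ref{f:Voi}, we only have to prove that
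\begin{equation}\label{goal}
F_{A+B}(x,x^*)\geq\scal{x}{x^*}.
\end{equation}

We first claim that
\begin{equation}\label{claim}
x\in C\cap D.
\end{equation}
Suppose not. Then $s=\max\menge{t\in[0,1]}{tx\in C\cap D}$ is less than $1$. Put
$\kappa=(1-s)\rho/4$, choose $t\in\left]s,1\right[$ with
\[
1-t\geq\tfrac12(1-s)\quad\text{and}\quad(t-s)\|x\|<\kappa/20,
\]
and put $y=tx$. Let $a\in y+\kappa U_X$, $a^*\in Aa$ and $b^*\in Ba$. We have
$t(x-a)=(y-a)+(1-t)a$, $\scal{a}{a^*}\geq0$ and $(1-t)\rho\geq2\kappa$. So
\eqref{Best} yields
\[
t\scal{x-a}{a^*+b^*}\geq\scal{y-a}{a^*}+\kappa\|b^*\|-M(\|a\|+\rho).
\]
The left side is at most $t\big(F_{A+B}(x,x^*)-\scal{a}{x^*}\big)$. Hence there is
a constant $K$ such that
\begin{equation}\label{bound}
\scal{y-a}{a^*}+\kappa\|b^*\|\leq K,\quad
\forall a\in y+\kappa U_X,\ \forall a^*\in Aa,\ \forall b^*\in Ba.
\end{equation}

For $\tau\in\left[0,1\right[$, the point $\tau sx$ lies in $D\cap\inte C$. Since
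$\|sx-y\|<\kappa/20$, there is $a_0\in\dom A\cap\inte C$ with
$\|a_0-y\|<\kappa/20$. There is also a point $a_0'\in\dom A\smallsetminus\inte C$
with $\|a_0'-y\|<\kappa/20$, as the following two cases show.

\emph{Case 1}: $y\in D$. Then $y\notin C$, and any point of $\dom A$ close enough
to $y$ will do.

\emph{Case 2}: $y\notin D$. By Lemma~\ref{l:dom}(i), there are
$(u_n,u_n^*)\in\gra A$ with
\[
\|u_n-y\|\to\dist(y,D)<\kappa/20\quad\text{and}\quad\scal{y-u_n}{u_n^*}\to+\infty.
\]
By \eqref{bound}, $u_n\notin\dom B$ for all large $n$. Take $a_0'=u_n$ with $n$
large.

Lemma~\ref{l:dom}(iii), with $O=\inte C$ and $d=\kappa/10$, now provides
\[
a\in\dom A\cap\bd C\quad\text{with}\quad\|a-y\|<\kappa/2.
\]
Let $t_n\uparrow1$. By Lemma~\ref{l:dom}(ii), there is a bounded sequence
$(a_n,a_n^*)_{n\geq1}$ in $\gra A$ with $\|a_n-t_na\|\leq(1-t_n)\rho$. Then
$a_n\to a$ and
\[
a_n\in t_na+(1-t_n)2\rho U_X\subseteq\inte C\subseteq\dom B.
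\]
Pick $b_n^*\in Ba_n$. By \eqref{bound}, the sequence $(b_n^*)$ is bounded, and so
$a\in\dom B$. Since $a\in\bd C$ and $\inte C\neq\varnothing$, the cone $N_C(a)$ is
not $\{0\}$. Since $B$ is maximally monotone, $Ba+N_C(a)=Ba$. Thus $Ba$ is
unbounded, which contradicts \eqref{bound}. This proves \eqref{claim}.

We finish as in \cite{Yao}. Let $t\in\left]0,1\right[$ be arbitrary. By
\eqref{claim}, $tx\in D\cap\inte\dom B$. By Lemma~\ref{l:dom}(i), there are
$(a_n,a_n^*)\in\gra A$ with $a_n\to tx$ and $\liminf\scal{tx-a_n}{a_n^*}\geq0$. By
Fact~\ref{f:Rock}, for large $n$ we can pick $b_n^*\in Ba_n$, and these
functionals are bounded. Hence
\[
F_{A+B}(tx,tx^*)\geq t^2\scal{x}{x^*}+\liminf\scal{tx-a_n}{a_n^*+b_n^*-tx^*}
\geq t^2\scal{x}{x^*}.
\]
The function $F_{A+B}$ is convex and vanishes at $(0,0)$. Therefore
$tF_{A+B}(x,x^*)\geq t^2\scal{x}{x^*}$, and \eqref{goal} follows as $t\uparrow1$.
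\end{proof}

\begin{corollary}\label{c:FPV}
Under the hypotheses of Theorem~\ref{t:main}, $A+B$ is of type (FPV). In
particular, every invariant maximally monotone operator on $X$ is of type (FPV).
\end{corollary}

\begin{proof}
Let $K$ be closed and convex, and let $x_2\in\dom(A+B)\cap\inte K$. Take
$x_1\in\dom A\cap\inte\dom B$. For small $\tau>0$, the point $x_2+\tau(x_1-x_2)$
lies in $\overline{\dom A}\cap\inte\dom B\cap\inte K$, by Lemma~\ref{l:dom}(i) and
Fact~\ref{f:Rock}. So the open set $\inte\dom B\cap\inte K$ meets $\dom A$. The
subdifferential $N_K$ is maximally monotone, and hence so is $B+N_K$, by
Fact~\ref{f:Bor}. By Theorem~\ref{t:main}, $A+(B+N_K)$ is maximally monotone. Now
apply Fact~\ref{f:FPV}. For the last statement, take $B=0$.
\end{proof}

When both operators are invariant, interior points are not needed. We first
record a property of the function $k$ in \eqref{k}.

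\begin{lemma}\label{l:k}
Let $A$ and $B$ be invariant and maximally monotone, and suppose that
$P_X(\dom F_A)$ meets $P_X(\dom F_B)$. Let $\bar k$ be the norm lower
semicontinuous hull of $k$. Then
\[
\bar k\circ T_\alpha\leq k^{@@}\quad\text{and}\quad q\leq k^{@@}\leq k.
\]
\end{lemma}

\begin{proof}
The function $k$ is proper, convex and invariant. Applying
Lemma~\ref{l:avg}(iii) to $F_A$ and $F_B$ gives $k\circ T_\alpha\leq k$. Since $q$
is norm continuous, $\bar k\geq q$. The convex function $\bar k$ is weakly lower
semicontinuous. As $P_\alpha$ is weakly compact, $T_\alpha$ is continuous from the
weak$\times$weak$^*$ topology to the weak topology of $Z$. So
$\bar k\circ T_\alpha$ is a proper closed convex minorant of $k$, and therefore of
$k^{@@}$. Finally, $k^{@@}(z)\geq q(T_\alpha z)\to q(z)$.
\end{proof}

\begin{theorem}\label{t:AB}
Let $G$ act on $X$ with reflexive isotypic components. Let $A$ and $B$ be
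invariant maximally monotone operators satisfying \eqref{AB}. Then $A+B$ is
maximally monotone. This holds in particular if
$\bigcup_{\lambda>0}\lambda(\dom A-\dom B)$ is a closed subspace.
\end{theorem}

\begin{proof}
The function $h=k^@$ is invariant, closed and convex. By Facts~\ref{f:Fitz}
and~\ref{f:SZ}, $h\geq q$, with equality exactly on $\gra(A+B)$. By
Lemma~\ref{l:k}, $h^@\geq q$, which also shows that $h$ is proper. So $h\in\HH$,
and Proposition~\ref{p:key}(iii) applies. The last statement follows from
$\dom A\subseteq P_X(\dom F_A)\subseteq\overline{\dom A}$ and the same inclusions
for $B$.
\end{proof}

Without \eqref{AB}, the pointwise sum may be too small (Example~\ref{ex:der}).
For $\varepsilon\geq0$, let $A^\varepsilon$ be the enlargement of $A$, whose graph
is $\menge{z}{F_A(z)\leq q(z)+\varepsilon}$. We define the \emph{limiting sum}
$A\boxplus B$ as follows: $x^*\in(A\boxplus B)x$ if there are nets
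$\varepsilon_i\to0$ and $(x_i,x_i^*)\bto(x,x^*)$ with
\[
x_i^*\in A^{\varepsilon_i}x_i+B^{\varepsilon_i}x_i.
\]
This operator extends $A+B$. It is a variant, with moving base point, of the
extended sum of Revalski and Th\'era \cite{RT}.

\begin{theorem}\label{t:lim}
Let $G$ act on $X$ with finite-dimensional isotypic components. Let $A$ and $B$
be invariant maximally monotone operators such that
\begin{equation}\label{fix}
\ri\big(\overline{\dom A}\cap X^G\big)\cap\ri\big(\overline{\dom B}\cap X^G\big)
\neq\varnothing.
\end{equation}
Then $A\boxplus B$ is maximally monotone. Condition \eqref{fix} always holds if
$X^G=\{0\}$, or if one of the operators is densely defined.
\end{theorem}

\begin{proof}
Let $P_0x=\int_Ggx\,dg$ be the projection onto $X^G$, and put
$K_A=P_X(\dom F_A)$. The proof of Lemma~\ref{l:avg}(iii), with the kernel $1$,
gives $P_0K_A=K_A\cap X^G$. This convex set is nonempty, which proves the last
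statement. By Lemma~\ref{l:dom}(i), it is dense in $\overline{\dom A}\cap X^G$, so
the two sets have the same relative interior. The same holds for
$K_B=P_X(\dom F_B)$. Fix a point $x_0$ of the intersection in \eqref{fix}.

We show that
\begin{equation}\label{kq}
k^@\geq q.
\end{equation}
Fix $\alpha$ and put $E=E_\alpha+X^G$, a finite-dimensional invariant subspace.
The set $\ri(K_A\cap E)$ is convex and invariant, so $P_0$ maps it into itself.
By \cite[Theorem~6.6]{RockCA}, its image is $\ri(K_A\cap X^G)$. Arguing in the same
way for $B$, we get
\begin{equation}\label{riE}
x_0\in\ri(K_A\cap E)\cap\ri(K_B\cap E).
\end{equation}
Let $z=(x,x^*)$ satisfy $k^@(z)<+\infty$. Define convex functions on $E$ by
\[
\varphi(y)=\inf_{a^*\in X^*}\big(F_A(y,a^*)-\scal{x}{a^*}\big),\qquad
\psi(y)=\inf_{b^*\in X^*}\big(F_B(y,b^*)-\scal{x}{b^*}\big).
\]
They are less than $+\infty$ exactly on $K_A\cap E$ and on $K_B\cap E$. On the
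intersection of these sets,
\[
\scal{y}{x^*}-\varphi(y)-\psi(y)\leq k^@(z).
\]
So $\varphi(x_0)$ and $\psi(x_0)$ are finite. By \eqref{riE} and
\cite[Theorem~7.2]{RockCA}, $\varphi$ and $\psi$ are proper. By \eqref{riE},
\cite[Theorem~16.4]{RockCA} and the Hahn--Banach theorem, there are
$u^*,v^*\in X^*$ with $u^*+v^*=x^*$ and
\[
\varphi^*(u^*|_E)+\psi^*(v^*|_E)\leq k^@(z).
\]
Since $T_\alpha Z\subseteq E\times X^*$ and $F_A\circ T_\alpha\leq F_A$,
\begin{align*}
\varphi^*(u^*|_E)&=\sup_{w\in E\times X^*}\big([w,(x,u^*)]-F_A(w)\big)
\geq\sup_{w\in Z}\big([T_\alpha w,(x,u^*)]-F_A(w)\big)\\
&=F_A^@\big(T_\alpha(x,u^*)\big)\geq\scal{P_\alpha x}{P_\alpha^*u^*}.
\end{align*}
Adding the same estimate for $\psi$ gives $k^@(z)\geq q(T_\alpha z)$. Passing to the
limit in $\alpha$ proves \eqref{kq}.

By \eqref{kq} and Lemma~\ref{l:k}, $h=k^{@@}$ belongs to $\HH$. In view of
Proposition~\ref{p:key}(iii), it remains to show that $M_h=\gra(A\boxplus B)$.
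Note that $z\in\gra(A\boxplus B)$ if and only if $k(z_i)\to q(z)$ for some net
$z_i\bto z$. If there is such a net, then $h(z)\leq q(z)$, because $h$ is closed and
$h\leq k$. Conversely, let $z\in M_h$. By Lemma~\ref{l:k},
$\bar k(T_\alpha z)\leq q(z)$. So for each $\alpha$ and $n\in\NN$ there is a point
$z_{\alpha,n}$ with
\[
\|z_{\alpha,n}-T_\alpha z\|<\tfrac1n,\qquad
q(z_{\alpha,n})\leq k(z_{\alpha,n})<q(z)+\tfrac1n.
\]
These points form the required net.
\end{proof}

\subsection{Examples and comments}

\begin{example}\label{ex:spaces}
The isotypic components are finite-dimensional, so that all three theorems
apply, in each of the following cases.
\begin{itemize}
\item $X$ is $L^1(G;\RR^d)$ or $C(G;\RR^d)$, and the compact group $G$ acts by left
translations.
\item $X$ is $W^{m,1}(\TT^n;\RR^d)$, $C^m(\TT^n;\RR^d)$, or a closed
translation-invariant subspace of one of these, and $G=\TT^n$.
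\item $X$ has an unconditional basis, as $c_0$ and $\ell^1$ do, and
$G=\{-1,1\}^{\NN}$ changes the signs of the coordinates.
\item $X$ is the space of compact operators, or of trace class operators, on
$\ell^2$, and $G=\{-1,1\}^{\NN}\times\{-1,1\}^{\NN}$ changes the signs of rows and
columns.
\end{itemize}
The first case includes the operators on $L^1([0,1];\RR^d)$ that are invariant
under all measure-preserving bijections. Theorems~\ref{t:main} and~\ref{t:AB}
also cover translation-invariant operators on $L^1(\TT;E)$ and $C(\TT;E)$, for
any reflexive space $E$. There each component is isomorphic to $E$ or $E\times E$.
\end{example}

\begin{example}\label{ex:saw}
An invariant operator need not be of type (D), as a periodic variant of the
operators of Gossez \cite{Gos} and of Fitzpatrick and Phelps \cite{FP} shows. Let
$X=L^1(\TT)$, let $\sigma(t)=1-2t$ for $0<t<1$, and let $Sx=\sigma*x$. Since
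$\sigma$ is odd and bounded, $S$ is skew and continuous. So $S$ is maximally
monotone and translation-invariant, and each $Sx$ is a continuous function. Let
$x^{**}$ be a weak$^*$ cluster point of $(n1_{]0,1/n[})_{n\in\NN}$. Then
$\scal{x^{**}}{\sigma}=1$ and $\scal{x^{**}}{Sx}=(Sx)(0)=-\scal{x}{\sigma}$. Hence
\[
\scal{x^{**}-x}{\sigma-Sx}=1,\quad\forall x\in X.
\]
Thus $S$ is not of type (NI), and so not of type (D); see \cite{Si} for these
classes. Moreover, with $\beta=\scal{x}{Sx-\sigma}$ we have
$\|Sx-\sigma\|\geq|\beta-1|$, and therefore
\[
r_1\big((x,Sx)-(0,\sigma)\big)\geq\tfrac12(\beta-1)^2+\beta\geq\tfrac12.
\]
So $W$ cannot be replaced by $X^*$ in Proposition~\ref{p:key}(i).
\end{example}

\begin{example}\label{ex:der}
On $L^1(\TT)$, let $Ax=x'$ for Lipschitz $x$, and let $B=-A$. Both operators are
skew and invariant. They are maximally monotone: if $(y,y^*)$ is monotonically
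related to $\gra A$, then $\scal{y}{x'}+\scal{x}{y^*}=0$ for all Lipschitz $x$, so
$y^*=y'$, and similarly for $B$. The sum $A+B$ is the zero operator restricted to
a proper dense subspace, and it is not maximally monotone. By
Theorem~\ref{t:lim}, $A\boxplus B$ is the zero operator on all of $L^1(\TT)$.
\end{example}

\begin{remark}
We compare these theorems with the closest results known to us.
\begin{itemize}
\item In \cite{Yao,BY1}, the operator $A$ is linear but has no symmetry. In
Theorem~\ref{t:main} it is invariant but may be nonlinear. Neither result contains
the other. The problem that closes \cite{Yao} asks whether a maximally monotone
linear relation and a subdifferential have a maximally monotone sum when the cone
in \eqref{AB} is $X$. Theorem~\ref{t:AB} gives a positive answer when both are
invariant, and does not address the general case.
\item The sum theorems of \cite{VZ1,SiQ} concern two operators of type (D). By
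Example~\ref{ex:saw}, they do not cover the invariant operators on $L^1(\TT)$.
\item In \cite{BY2}, the operator $A$ is assumed to be of type (FPV), with
$\dom A$ star-shaped about a point of $\inte\dom B$. Here type (FPV) is a
conclusion, and star-shapedness is not needed. The use of \eqref{Best} and of the
normal cone in our proof of \eqref{claim} follows \cite{Yao,BY2}.
\item A theorem of Verona and Verona, recalled in \cite[Section~1]{Yang}, reduces
the sum theorem for a given $A$ to the case where $B$ is a normal cone operator.
That case fails in general \cite{Bot}, and Theorem~\ref{t:main} includes it for
invariant $A$.
\item Cavagnari, Savar\'e and Sodini \cite{CSS} study monotone operators invariant
under a group of isometries. They work in reflexive spaces and construct
invariant maximal extensions.
\end{itemize}
\end{remark}

Hypothesis \eqref{R} cannot simply be deleted, as Yang's examples show for the
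trivial group. We have not proved that it is necessary for each given action.

\begin{problem}
Suppose that $X^G=\{0\}$ and that some isotypic component of $X$ is not
reflexive. Must there be an invariant maximally monotone $A$, and a maximally
monotone $B$ satisfying \eqref{CQ}, such that $A+B$ is not maximally monotone?
\end{problem}

\end{document}
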